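# Quasi-stationary competing particle systems with arbitrary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinitely many particles on the line receive independent increments with a common law $g$. A state is quasi-stationary if the law of the configuration seen from the leader is preserved. We classify these states for every non-degenerate $g$, with no assumption on the density or moments of $g$, on the growth of the configuration, or on ties. For non-lattice $g$ they are exactly the mixtures of Poisson processes with intensities $se^{-sx}dx$, where $s>0$ and $\int e^{sh}g(dh)<\infty$. This removes all the auxiliary hypotheses from the theorem of Ruzmaikina and Aizenman. We also list the states for lattice $g$, extend the classification to exchangeable increments, and give a necessary and sufficient condition for convergence to equilibrium from a configuration with finite partition function.

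## 1. Introduction

### 1.1 Setting

Let $\Omega$ be the set of sequences $0=x_1\ge x_2\ge\cdots$ with $x_k\to-\infty$, with the product topology. A *state* is a Borel probability measure on $\Omega$. For a real sequence $y$ tending to $-\infty$, let $[y]\in\Omega$ be its decreasing rearrangement minus its maximum.

Let $g$ be a probability measure on $\mathbb R$. Let $x$ have law $\mu$, and let $h_1,h_2,\dots$ be i.i.d. with law $g$, independent of $x$. The state $\mu$ is *$g$-regular* if $x_k+h_k\to-\infty$ almost surely, which just says that the evolution is defined. In that case $T\mu=T_g\mu$ denotes the law of $[x+h]$. The state is *quasi-stationary* if it is $g$-regular and $T\mu=\mu$.

Unless stated otherwise, $g$ is not a point mass. Finite systems with at least two particles then spread out and are never quasi-stationary [9, Lemma 5.2], so we consider only infinite systems.

Put
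$$\varphi(s)=\int e^{sh}g(dh),\qquad D=\{s>0:\varphi(s)<\infty\},\qquad v(s)=\frac{\log\varphi(s)}s .$$
The set $D$ is empty or an interval with left endpoint $0$. By Jensen's inequality, $v$ is strictly increasing on $D$.

Let $H=H_g$ be the closed group generated by $\operatorname{supp}g-\operatorname{supp}g$. Either $H=\mathbb R$, and $g$ is *non-lattice*, or $H=b\mathbb Z$ with $b>0$.

Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process on $(0,\infty)$. The points $X^s_k=-s^{-1}\log\Gamma_k$ form a Poisson process with intensity $se^{-sx}dx$. The law of $[X^s]$ is the *REM state* $R_s$.

### 1.2 Previous results

Ruzmaikina and Aizenman [9, Theorem 4.2] proved that a quasi-stationary state is a mixture of REM states under three hypotheses:

- $g$ has a density;
- $\varphi$ is finite on all of $\mathbb R$;
- $\mathbb E_\mu\#\{k:x_k\ge-y\}\le Ae^{\lambda y}$ for some $A,\lambda$ and all $y\ge0$.

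Arguin [1] replaced the third hypothesis by the condition that $\sum_ke^{\beta x_k}<\infty$ almost surely for some $\beta>0$. He deduced a characterization of Poisson–Dirichlet laws.

The strongest extensions I know are due to Shkolnikov [10]. He proved versions of the theorem for heavy-tailed increments in the domain of attraction of a stable law, and for lattice increments with an everywhere finite moment generating function, the latter also in $\mathbb R^d$. In those cases he assumes of the configuration only that it has no ties. He also studied attractivity within the class of Poisson initial conditions.

Many simple laws belong to none of these classes. Examples are the exponential, Laplace and geometric laws, and the uniform law on $\{0,1,\sqrt2\}$.

Invariance in a frame moving at a *deterministic* speed is a stronger requirement, and such *steady* states are covered by Liggett's work [7]. Analogous results for branching Brownian motion are in [4]. Increments driven by correlated Gaussian fields are treated in [2, 3].

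### 1.3 Results

**Theorem 1.** *Let $g$ be any non-lattice law. A state $\mu$ is quasi-stationary if and only if*
$$\mu=\int_D R_s\,\lambda(ds)$$
*for a probability measure $\lambda$ on $D$. The measure $\lambda$ is unique. In particular, a quasi-stationary state exists if and only if $\varphi(s)<\infty$ for some $s>0$.*

Now suppose that $H=b\mathbb Z$, and pick $a\in\operatorname{supp}g$. Let $\Psi_b$ be the set of nondecreasing left-continuous maps $\psi:\mathbb R\to\mathbb R$ with $\psi(y+b)=\psi(y)+b$.

For $s\in D$, let $U$ be uniform on the closed subgroup of $\mathbb R/b\mathbb Z$ generated by $v(s)-a$. Represent $U$ in $[0,b)$ and take it independent of $X^s$. For $\psi\in\Psi_b$, let $R_{s,\psi}$ be the law of
$$\big[(\psi(X_k^s+U))_{k\ge1}\big].$$

**Theorem 2.** *Let $g$ be any non-degenerate lattice law. The quasi-stationary states are exactly the mixtures of the states $R_{s,\psi}$ with $s\in D$ and $\psi\in\Psi_b$.*

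Theorems 1 and 2 complete the classification on the line. They overlap with [1, 9, 10] in the cases listed above. We do not treat $\mathbb R^d$.

We next allow dependent increments. Let $(h_k)$ be an exchangeable sequence independent of $x$, and define quasi-stationarity as before. By de Finetti's theorem, the $h_k$ are conditionally i.i.d. with a random law $G$.

**Theorem 3.** *A state $\mu$ is quasi-stationary for exchangeable increments if and only if, almost surely, $\mu$ is $G$-regular and $T_G\mu=\mu$.*

*Suppose also that there is no $b>0$ with $h_1-h_2\in b\mathbb Z$ almost surely. Then the quasi-stationary states are exactly the mixtures of those $R_s$ for which $\int e^{sh}G(dh)<\infty$ almost surely.*

The last theorem concerns deterministic initial configurations. Write $Z(\beta)=\sum_ke^{\beta x_k}$.

**Theorem 4.** *Let $g$ be non-lattice, let $s$ be an interior point of $D$, and let $x\in\Omega$. The following are equivalent.*

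*(a) $x_k/\log k\to-1/s$.*

*(b) $Z(\beta)<\infty$ for some $\beta\in D$, and $T^n\delta_x\to R_s$ weakly.*

By bounded convergence, $T^n\mu\to R_s$ for every state $\mu$ under which (a) holds almost surely, whatever the dependence between its particles. Section 5.4 shows that the condition on $Z$ cannot be deleted from (b).

Theorem 1 also removes the density and moment assumptions from [1, Theorem 2].

**Corollary 5.** *Let $W_k>0$ be i.i.d., with $\log W_1$ non-lattice. Let $\xi_1\ge\xi_2\ge\cdots>0$ be a random sequence with sum $1$, independent of $(W_k)$. The following are equivalent.*

*(i) $\sum_k\xi_kW_k<\infty$ almost surely, and the decreasing rearrangement of $(\xi_kW_k/\sum_j\xi_jW_j)_k$ has the law of $\xi$.*

*(ii) The law of $\xi$ is a mixture of Poisson–Dirichlet laws $\mathrm{PD}(\alpha,0)$ with $0<\alpha<1$ and $\mathbb EW_1^\alpha<\infty$.*

### 1.4 Method

The proof in [9] identifies the shape of the front through sharp large deviation estimates, and this is where its moment and growth hypotheses enter. We keep its Poisson approximation, and its idea that convolution steepens a mixture of exponentials.

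The new step is to show that the gap law determines the law of the random Poisson intensity up to translation (Lemma 8). Quasi-stationarity then gives a stationary sequence of intensities, which extends to all negative times. Deny's theorem, applied on *space-time*, describes such sequences without any estimates.

Related representation and uniqueness results for thinning-invariant sequences appear in [11]. The proof of Theorem 3 adapts the symmetry argument behind the Hewitt–Savage proof of the Choquet–Deny theorem. The proof of Theorem 4 studies the past increments of the leading particles, an idea used in [2, 3].

## 2. Mixtures of Poisson states

Let $\mathcal M$ be the set of Borel measures $\Lambda$ on $\mathbb R$ of infinite total mass such that
$$F_\Lambda(y):=\Lambda((y,\infty))<\infty\quad\text{for all }y.$$
It is a Borel subset of the Polish space of Radon measures. For $t>0$ put $q_\Lambda(t)=\inf\{y:F_\Lambda(y)\le t\}$. Then
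$$q_\Lambda(t)\le y\iff F_\Lambda(y)\le t. \tag{1}$$
Thus $\Lambda$ is the image of Lebesgue measure on $(0,\infty)$ under $q_\Lambda$. Conversely, every nonincreasing $q:(0,\infty)\to\mathbb R$ with $q(\infty)=-\infty$ agrees almost everywhere with some $q_\Lambda$.

The points $q_\Lambda(\Gamma_k)$ form a Poisson process with intensity $\Lambda$. Let $P_\Lambda$ be the law of $[(q_\Lambda(\Gamma_k))_k]$.

Write $\tau_r\Lambda$ for the translate of $\Lambda$ by $r$, so that $P_{\tau_r\Lambda}=P_\Lambda$. Let $\Lambda^\circ$ be the unique translate with $q_{\Lambda^\circ}(1)=0$, and put $\mathcal M^\circ=\{\Lambda^\circ:\Lambda\in\mathcal M\}$.

By the marking theorem for Poisson processes, $P_\Lambda$ is $g$-regular if $\Lambda*g\in\mathcal M$, and then
$$TP_\Lambda=P_{\Lambda*g}. \tag{2}$$
If $\Lambda*g\notin\mathcal M$, the evolution from $P_\Lambda$ is almost surely undefined.

Let $S_n$ be a random walk with step law $g$. Since $g$ is non-degenerate, the Kolmogorov–Rogozin inequality [8, Chapter III] gives
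$$Q_n(L):=\sup_y\mathbb P(y\le S_n\le y+L)\longrightarrow0\qquad\text{for every }L\ge0. \tag{3}$$

For $x\in\Omega$, put $\Lambda_n^x=\sum_k\delta_{x_k}*g^{*n}$. By the Borel–Cantelli lemmas, the particles started from $x$ form a sequence tending to $-\infty$ at time $n$ with probability $1$ if $\Lambda^x_n\in\mathcal M$, and with probability $0$ otherwise.

The first lemma is a form of the Poisson approximation in [9, Section 5] that allows atoms.

**Lemma 6.** *Suppose that $\Lambda_n^x\in\mathcal M$ for all $n$. For each $m$, the total variation distance between the laws of the first $m$ coordinates under $T^n\delta_x$ and under $P_{\Lambda_n^x}$ tends to $0$.*

*Proof.* Fix $K>0$ and let $y=q_{\Lambda^x_n}(K)$. Choose $\theta\in[0,1]$ with
$$\Lambda^x_n((y,\infty))+\theta\Lambda^x_n(\{y\})=K.$$
At time $n$, keep each particle above $y$, keep each particle at $y$ independently with probability $\theta$, and discard the others.

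Let $p_k$ be the probability that the particle started at $x_k$ is kept. Then $p_1\ge p_2\ge\cdots$ and $\sum_kp_k=K$. For every $j$,
$$p_1\le p_j+\mathbb P(x_j+S_n\le y\le x_1+S_n)\le K/j+Q_n(|x_j|).$$
By (3), $p_1\to0$ as $n\to\infty$.

A Bernoulli variable and a Poisson variable, both of mean $p$, can be coupled to differ with probability at most $p^2$. As in Le Cam's inequality [6], apply this to each particle separately. The kept particles then agree with the kept part of a Poisson process of intensity $\Lambda_n^x$, except with probability at most $\sum_kp_k^2\le Kp_1$.

If at least $m$ points are kept, they determine the top $m$ positions. The distance in the statement is therefore at most $Kp_1+\mathbb P(\mathrm{Poisson}(K)<m)$. Let $n\to\infty$ and then $K\to\infty$. ∎

**Lemma 7.** *Let $\Lambda_n$ be random elements of $\mathcal M^\circ$ such that $\mathbb EP_{\Lambda_n}$ converges weakly to a state $\mu$. Along a subsequence, they can be coupled with a random $\Lambda\in\mathcal M$ so that, almost surely, $q_{\Lambda_n}\to q_\Lambda$ at all continuity points of $q_\Lambda$. Moreover $\mu=\mathbb EP_\Lambda$.*

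*Proof.* Consider the nonincreasing functions $(0,\infty)\to[-\infty,\infty]$, modulo equality almost everywhere, with the metric
$$\int_0^\infty|\arctan q(t)-\arctan \tilde q(t)|\,e^{-t}dt.$$
Convergence in this metric is convergence at continuity points, and the space is compact by Helly's theorem. By Skorokhod's representation theorem, we may pass to a subsequence and assume that $q_n:=q_{\Lambda_n}\to q$ almost surely. Take $(\Gamma_k)$ independent of these functions.

For $0<t<1<t'$, monotonicity gives
$$\mathbb P(\Gamma_1<t,\ \Gamma_2>t')\;\mathbb P\big(q_n(t)-q_n(t')>L\big)\le\mathbb P\big(q_n(\Gamma_1)-q_n(\Gamma_2)>L\big).$$
The first factor is positive, and the gap on the right converges in law. Hence $q_n(t)-q_n(t')$ is tight. Since $q_n(t)\ge0\ge q_n(t')$, the limit $q$ is almost surely finite everywhere.

Almost surely every $\Gamma_k$ is a continuity point of $q$. So $(q(\Gamma_k)-q(\Gamma_1))_k$ has law $\mu$. As $\mu$ is carried by $\Omega$, we have $q(\infty)=-\infty$ almost surely. Thus $q$ defines the required $\Lambda$. ∎

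**Lemma 8.** *A probability measure $\nu$ on $\mathcal M^\circ$ is determined by the state $\mu=\int P_\Lambda\,\nu(d\Lambda)$.*

*Proof.* Put
$$W(\Lambda)=e^{-F_\Lambda(1)/2}-e^{-F_\Lambda(0)/2}\ge0 .$$
Since $y\mapsto e^{-F_\Lambda(y)/2}$ is a distribution function, $\int_{\mathbb R}W(\tau_r\Lambda)\,dr=1$ for every $\Lambda\in\mathcal M$. Therefore
$$\hat\nu(A)=\int\nu(d\Lambda)\int_{\mathbb R}W(\tau_r\Lambda)\,\mathbf 1_A(\tau_r\Lambda)\,dr$$
is a probability measure on $\mathcal M$. Its image under $\Lambda\mapsto\Lambda^\circ$ is $\nu$, so it suffices to recover $\hat\nu$ from $\mu$.

Let $f:\mathbb R\to[0,\frac12]$ be continuous with compact support. For a sequence $y$ tending to $-\infty$, put
$$\Phi_f(y)=\prod_k\Big(1-f(y_k)-\tfrac12\mathbf 1_{\{y_k>1\}}\Big)-\prod_k\Big(1-f(y_k)-\tfrac12\mathbf 1_{\{y_k>0\}}\Big)\ge0.$$
For a Poisson process of intensity $\Lambda$, the mean of $\Phi_f$ is $W(\Lambda)e^{-\int f\,d\Lambda}$.

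The function $\overline\Phi_f(y)=\int_{\mathbb R}\Phi_f((y_k+r)_k)\,dr$ depends only on $[y]$. Tonelli's theorem therefore gives
$$\int\overline\Phi_f\,d\mu=\int e^{-\int f\,d\Lambda}\,\hat\nu(d\Lambda).$$

Now let $f\ge0$ be any continuous function with compact support. The map $t\mapsto\int e^{-t\int f d\Lambda}\,\hat\nu(d\Lambda)$ is analytic on $(0,\infty)$, and we have shown that $\mu$ determines it for small $t$. Hence $\mu$ determines the Laplace functional of $\hat\nu$, and thus $\hat\nu$ itself. ∎

**Proposition 9.** *If $\mu$ is quasi-stationary, then $\mu=\int P_\Lambda\,\nu(d\Lambda)$ for a unique probability measure $\nu$ on $\mathcal M^\circ$. Moreover, $\Lambda*g\in\mathcal M$ for $\nu$-almost every $\Lambda$, and $\nu$ is invariant under $\Lambda\mapsto(\Lambda*g)^\circ$.*

*Proof.* The evolution from $\mu$ can be iterated indefinitely. So for $\mu$-almost every $x$ we have $\Lambda^x_n\in\mathcal M$ for all $n$. Since $T^n\mu=\mu$, Lemma 6 and bounded convergence give
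$$\int P_{(\Lambda_n^x)^\circ}\,\mu(dx)\longrightarrow\mu .$$
Lemma 7 yields the representation, and Lemma 8 yields its uniqueness.

Regularity of $\mu$ forces $\Lambda*g\in\mathcal M$ almost surely. By (2),
$$\mu=T\mu=\int P_{(\Lambda*g)^\circ}\,\nu(d\Lambda).$$
A second application of Lemma 8 gives the invariance. ∎

## 3. Intensities defined for all times

Translating $g$ changes none of $T$, $D$ and $H$, and it adds a constant to $v$. In this section we therefore assume that $0\in\operatorname{supp}g$. Then $\operatorname{supp}g$ generates a dense subgroup of $H$.

We use the following classical result.

**Deny's theorem [5].** *Let $\mathbb G$ be a second countable locally compact abelian group. Let $\kappa$ be a probability measure on $\mathbb G$ whose support generates a dense subgroup. If $u\ge0$ is locally integrable and $u*\kappa=u$, then*
$$u=\int\chi\,\rho(d\chi)\quad\text{Haar-almost everywhere},$$
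*where $\rho$ is a positive measure on the set of continuous homomorphisms $\chi:\mathbb G\to((0,\infty),\times)$ satisfying $\chi*\kappa=\chi$.*

In the next two lemmas, $(\Lambda_n)_{n\in\mathbb Z}$ is a deterministic sequence in $\mathcal M$ with $\Lambda_{n+1}=\Lambda_n*g$. We write $F_n=F_{\Lambda_n}$ and $q_n=q_{\Lambda_n}$.

**Lemma 10.** *For every $r\in\mathbb R$ there is a finite nonzero measure $\rho_r$ on $D$ such that*
$$F_n(r+y)=\int_De^{-sy}\varphi(s)^n\,\rho_r(ds)\qquad(n\in\mathbb Z,\ y\in H). \tag{4}$$

*Proof.* Take $\mathbb G=\mathbb Z\times H$ and $\kappa=\delta_1\otimes g$. The support of $\kappa$ contains $(1,0)$ and all $(1,h)$ with $h\in\operatorname{supp}g$, so it generates a dense subgroup. The function $u(n,y)=F_n(r+y)$ is locally bounded and satisfies $u*\kappa=u$.

The positive continuous homomorphisms on $\mathbb G$ are $\chi(n,y)=c^ne^{-sy}$ with $c>0$ and $s\in\mathbb R$. The equation $\chi*\kappa=\chi$ says that $c=\varphi(s)$. Deny's theorem thus gives (4) almost everywhere, with $\rho_r$ a measure on $\{s\in\mathbb R:\varphi(s)<\infty\}$.

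If $H$ is discrete, almost everywhere means everywhere. If $H=\mathbb R$, the right side of (4) is convex in $y$ and finite almost everywhere, hence finite and continuous. The left side is monotone, so equality again holds everywhere.

Taking $n=y=0$ shows that $\rho_r$ is finite. Since $F_0(+\infty)=0$, it gives no mass to $(-\infty,0]$. Since $F_0(-\infty)=\infty$, it is nonzero. ∎

We measure the width of the front by
$$w_n(L)=q_n(1)-q_n(e^L).$$
This quantity does not change when $\Lambda_n$ is translated.

**Lemma 11.** *Suppose that*
$$\liminf_{n\to-\infty}w_n(L)\le\limsup_{n\to+\infty}w_n(L)\qquad\text{for all }L\in\mathbb N. \tag{5}$$
*Then there is $s\in D$ such that $\Lambda=\Lambda_0$ satisfies*
$$F_\Lambda(y+d)=e^{-sd}F_\Lambda(y)\qquad(y\in\mathbb R,\ d\in H). \tag{6}$$

*Proof.* Fix $r$, write $\rho=\rho_r$, and define
$$A_n(y)=\int_De^{-s(y-nv(s))}\rho(ds)\qquad(y\in\mathbb R).$$
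By (4) this is finite, and it is a continuous decreasing bijection from $\mathbb R$ onto $(0,\infty)$. Given $L$, define $\alpha_n<\gamma_n$ by $A_n(\alpha_n)=e^L$ and $A_n(\gamma_n)=1$.

Put $b=0$ if $H=\mathbb R$. By (1) and (4), $|q_n(t)-r-A_n^{-1}(t)|\le b$. Hence
$$|w_n(L)-(\gamma_n-\alpha_n)|\le2b. \tag{7}$$

Suppose that $\rho$ is not concentrated at one point. Choose $t_1<s_1<s_2<t_2$ in $D$, independently of $L$, such that $(0,t_1]$ and $[t_2,\infty)$ both have positive $\rho$-mass. Choose $C=C(L)$ so that the integral of $e^{sC}$ against $\rho$ over each of these two sets is at least $e^L$.

*Positive times.* For $n\ge0$, monotonicity of $v$ gives $A_n(nv(t_2)-C)\ge e^L$. So $\gamma_n>\alpha_n\ge nv(t_2)-C$, and
$$\int_{s\le s_2}e^{-s(\gamma_n-nv(s))}\rho(ds)\le A_0\big(n(v(t_2)-v(s_2))-C\big)\longrightarrow0\qquad(n\to+\infty).$$
Splitting the integral for $A_n(\gamma_n)$ at $s_2$, we obtain
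$$1\le o(1)+e^{-s_2(\gamma_n-\alpha_n)}e^L.$$
Thus $\limsup_{n\to+\infty}(\gamma_n-\alpha_n)\le L/s_2$.

*Negative times.* For $n\le0$ we have $A_n(nv(t_1)-C)\ge e^L$. So $\alpha_n\ge nv(t_1)-C$, and
$$\int_{s\ge s_1}e^{-s(\alpha_n-nv(s))}\rho(ds)\le A_0\big(|n|(v(s_1)-v(t_1))-C\big)\longrightarrow0\qquad(n\to-\infty).$$
Splitting the integral for $A_n(\alpha_n)$ at $s_1$, we obtain
$$e^L\le o(1)+e^{s_1(\gamma_n-\alpha_n)}.$$
Thus $\liminf_{n\to-\infty}(\gamma_n-\alpha_n)\ge L/s_1$.

Together with (5) and (7), these bounds give $L/s_1\le L/s_2+4b$ for every $L\in\mathbb N$. This is impossible because $s_1<s_2$.

So $\rho_r$ is concentrated at one point $s(r)\in D$. By (4), $F_0(r+d)=e^{-s(r)d}F_0(r)>0$ for all $d\in H$. Since $F_0$ is monotone, $s(r)=-\lim_{y\to\infty}y^{-1}\log F_0(y)$, which does not depend on $r$. ∎

**Proposition 12.** *In Proposition 9, $\nu$-almost every $\Lambda$ satisfies (6) for some $s=s(\Lambda)\in D$.*

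*Proof.* By Proposition 9 and Kolmogorov's extension theorem, there is a stationary sequence $(\tilde\Lambda_n)_{n\in\mathbb Z}$ with marginal law $\nu$ such that $\tilde\Lambda_{n+1}=(\tilde\Lambda_n*g)^\circ$ almost surely.

Convolution commutes with translation. We can therefore choose translates $\Lambda_n$ of $\tilde\Lambda_n$, recursively in both directions, with $\Lambda_0=\tilde\Lambda_0$ and $\Lambda_{n+1}=\Lambda_n*g$ for all $n\in\mathbb Z$.

For each $L$, the sequence $(w_n(L))_{n\in\mathbb Z}$ is real-valued and stationary. By Poincaré recurrence, $w_0(L)$ is almost surely a limit point of this sequence in both time directions. So (5) holds almost surely, and Lemma 11 applies. ∎

The parameter $s(\Lambda)=-\lim_{y\to\infty}y^{-1}\log F_\Lambda(y)$ is a measurable function of $\Lambda$.

## 4. The classification

**Proof of Theorem 1.** When $H=\mathbb R$, equation (6) and the normalization $q_\Lambda(1)=0$ give $F_\Lambda(y)=e^{-sy}$. Then $P_\Lambda=R_s$. Propositions 9 and 12 therefore give the representation and its uniqueness.

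Conversely, let $F_\Lambda(y)=e^{-sy}$ with $s\in D$. Then $\Lambda*g=\varphi(s)\Lambda=\tau_{v(s)}\Lambda$. By (2), $R_s$ is quasi-stationary, and so is every mixture of such states. ∎

**Proof of Theorem 2.** Translate $g$ so that $a=0$. This replaces $v(s)$ by $v(s)-a$.

By (1), condition (6) is equivalent to $q_\Lambda(e^{-sb}t)=q_\Lambda(t)+b$ for all $t$. This holds exactly when
$$q_\Lambda(t)=\psi(-s^{-1}\log t)\qquad\text{for some }\psi\in\Psi_b.$$

For such $\Lambda$, put $P^u=P_{e^{su}\Lambda}$. This is the law of $[(\psi(X^s_k+u))_k]$. The map $u\mapsto P^u$ is $b$-periodic. It is also weakly continuous, since $\psi$ has countably many discontinuities and each $X_k^s$ has a density.

By (6), $\Lambda*g=\varphi(s)\Lambda$. Hence (2) gives
$$TP^u=P^{u+v(s)}.$$
The law of $U$ is invariant under rotation by $v(s)$. So $R_{s,\psi}=\mathbb EP^U$ is quasi-stationary, as is every mixture of such states.

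Conversely, let $\mu$ be quasi-stationary. Then for every $n$,
$$\mu=\int\frac1n\sum_{j=0}^{n-1}T^jP_\Lambda\;\nu(d\Lambda).$$
By Proposition 12, almost every $\Lambda$ has the form above, and $T^jP_\Lambda=P^{jv(s)}$. The multiples of $v(s)$ are equidistributed in the closed subgroup of $\mathbb R/b\mathbb Z$ that they generate. So the integrand converges weakly to $R_{s,\psi}$, and bounded convergence finishes the proof. ∎

**Proof of Theorem 3.** The "if" part of the first assertion follows by averaging over $G$.

Conversely, let $\mu$ be quasi-stationary, and run the dynamics with i.i.d. directing measures $G_1,G_2,\dots$. All steps are almost surely defined, so $\mu$ is almost surely $G_1*\cdots*G_n$-regular for each $n$. For measurable $f:\Omega\to[-1,1]$, put
$$V_n=\int f\,d(T_{G_1*\cdots*G_n}\mu),\qquad V(g)=\int f\,d(T_g\mu).$$

After $n-1$ steps, the configuration has law $\mu$ and is independent of $G_n$. Thus $\mathbb E[V_n\mid G_n]=V(G_n)$. Convolution is commutative, so $V_n$ is symmetric in $G_1,\dots,G_n$. It follows that $\mathbb E[V_n\mid G_j]=V(G_j)$ for every $j\le n$.

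Since $|V_n|\le1$, the Cauchy–Schwarz inequality gives
$$n\operatorname{Var}V(G)=\operatorname{Cov}\Big(V_n,\sum_{j\le n}V(G_j)\Big)\le\sqrt{n\operatorname{Var}V(G)} .$$
As $n$ is arbitrary, $V(G)$ is almost surely equal to its mean $\int f\,d\mu$. Using a countable measure-determining family of functions $f$, we conclude that $T_G\mu=\mu$ almost surely.

For the second assertion, let $\mathcal G$ be the set of non-degenerate $g$ for which $\mu$ is quasi-stationary. Almost surely, either $G$ is a point mass and $h_1=h_2$, or $G\in\mathcal G$ and $h_1-h_2\in H_G$. The hypothesis therefore implies that the groups $H_g$, $g\in\mathcal G$, generate a dense subgroup of $\mathbb R$. By separability, countably many of them, say $H_{g_i}$, already do so.

By Lemma 8, the measure $\nu$ in Proposition 9 is the same for every $g_i$. By Proposition 12, $\nu$-almost every $\Lambda$ satisfies (6) for all the groups $H_{g_i}$, with the same parameter $s(\Lambda)$. So (6) holds for a dense set of $d$. Right-continuity and the normalization give $F_\Lambda(y)=e^{-sy}$. Thus $\mu=\int R_s\,\lambda(ds)$.

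By Fubini's theorem, the evolution from such a mixture is almost surely defined exactly when, for $\lambda$-almost every $s$, we have $\int e^{sh}G(dh)<\infty$ almost surely. In that case the mixture is quasi-stationary by (2). ∎

**Proof of Corollary 5.** The sequences $\xi$ and $x=[\log\xi]$ determine each other, and $\sum_ke^{x_k}<\infty$. Under (i), the law of $x$ is quasi-stationary for the increments $\log W_k$. By Theorem 1 it is a mixture of states $R_\alpha$ with $\mathbb EW_1^\alpha<\infty$.

The sum $\sum_k\Gamma_k^{-1/\alpha}$ is almost surely finite if $\alpha<1$ and almost surely infinite otherwise. For $\alpha<1$, its normalized terms have law $\mathrm{PD}(\alpha,0)$. This proves (ii).

Conversely, if $\alpha<1$ and $\mathbb EW_1^\alpha<\infty$, the points $X_k^\alpha+\log W_k$ are distributed as a translate of $X^\alpha$. This gives (i). ∎

## 5. The domain of attraction

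### 5.1 Preparations

Fix $x\in\Omega$. In this section we write
$$F_n(y)=\sum_k\mathbb P(x_k+S_n>y),\qquad N(y)=\#\{k:x_k\ge-y\}.$$
Condition (a) is equivalent to $y^{-1}\log N(y)\to s$. Also, if $\limsup_{y\to\infty} y^{-1}\log N(y)\le s$, then $Z(\beta)<\infty$ for every $\beta>s$.

For $\beta\in D$, let $g_\beta(dh)=e^{\beta h}g(dh)/\varphi(\beta)$, and let $\mathbb P_\beta$ be the law of the walk with step law $g_\beta$. Let $I$ be a set of indices and $E$ an event depending on the first $n$ steps. The inequality $\mathbf 1_{\{t>0\}}\le e^{\beta t}$ gives
$$\sum_{k\in I}\mathbb P(x_k+S_n>y,\ E)\le e^{-\beta(y-nv(\beta))}\,\mathbb P_\beta(E)\sum_{k\in I}e^{\beta x_k}. \tag{8}$$

Under either (a) or (b), $Z(\beta)<\infty$ for some $\beta\in D$. By (8), $\Lambda_n^x\in\mathcal M$ for all $n$. Put $q_n=q_{\Lambda_n^x}$ and $z_n=q_n(1)$.

We claim that $T^n\delta_x\to R_s$ if and only if
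$$F_n(z_n+u)\longrightarrow e^{-su}\qquad\text{for all }u\in\mathbb R. \tag{9}$$
By (1), statement (9) is equivalent to $q_n(t)-z_n\to-s^{-1}\log t$ for all $t>0$. This implies $P_{\Lambda_n^x}\to R_s$, and Lemma 6 gives $T^n\delta_x\to R_s$.

Conversely, suppose that $T^n\delta_x\to R_s$. By Lemmas 6–8, every subsequence has a further subsequence along which $q_n(t)-z_n$ converges to $-s^{-1}\log t$ plus a constant. Taking $t=1$ shows that the constant is zero. This proves the claim.

For a Borel set $B$, let $\pi_n(B)$ be the fraction of the first $n$ steps that lie in $B$. The steps are exchangeable given their sum, so
$$\int_BF_{n-1}(y-h)\,g(dh)=\sum_k\mathbb E\big[\pi_n(B);\ x_k+S_n>y\big]. \tag{10}$$

For $\sigma$ in the interior of $D$, put $c(\sigma)=\varphi'(\sigma)/\varphi(\sigma)-v(\sigma)$. This is positive by strict convexity of $\log\varphi$.

**Lemma 13.** *Let $\sigma$ be interior to $D$, and let $\sigma'>\sigma$. Suppose that $n_j\to\infty$, $y_j/n_j\to c(\sigma)$ and $N(y_j)\ge e^{\sigma'y_j}$. Then $\liminf_j z_{n_j}/n_j\ge v(\sigma)$.*

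*Proof.* Write $c=c(\sigma)$ and $m=c+v(\sigma)$, which is the mean of $g_\sigma$. For $\delta>0$, a change of measure and the law of large numbers give
$$\mathbb P(S_n>n(m-\delta))\ge\varphi(\sigma)^ne^{-\sigma n(m+\delta)}\,\mathbb P_\sigma(|S_n-nm|<n\delta)=(1-o(1))e^{-\sigma n(c+\delta)}.$$
If $\sigma(c+\delta)<\sigma'c$, it follows that $F_{n_j}(n_j(m-\delta)-y_j)\to\infty$. Hence $z_{n_j}\ge n_j(v(\sigma)-\delta-o(1))$. Let $\delta\downarrow0$. ∎

### 5.2 Proof that (a) implies (b)

It remains to prove (9). Apply Lemma 13 with $\sigma<\sigma'<s$ and let $\sigma\uparrow s$. This gives $z_n\ge nv(s)-o(n)$.

Fix a Borel set $B$, a real number $u$ and $\varepsilon>0$. Choose $\beta\in D$ with $\beta>s$ so close to $s$ that
$$|g_\beta(B)-g_s(B)|\le\varepsilon,\qquad\beta(v(\beta)-v(s))\le\varepsilon^2.$$
Let $E=\{|\pi_n(B)-g_s(B)|>2\varepsilon\}$. Hoeffding's inequality gives $\mathbb P_\beta(E)\le2e^{-2n\varepsilon^2}$. By (8), the event $E$ contributes at most $2Z(\beta)e^{-n\varepsilon^2+o(n)}$ to $F_n(z_n+u)$. So (10) yields
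$$\Big|\int_BF_{n-1}(z_n+u-h)\,g(dh)-g_s(B)F_n(z_n+u)\Big|\le2\varepsilon F_n(z_n+u)+o(1). \tag{11}$$

By Helly's theorem, it suffices to identify every pointwise subsequential limit $f:\mathbb R\to[0,\infty]$ of $F_n(z_n+\cdot)$. By (1), $f(0)\le1$ and $f(u)\ge1$ for $u<0$.

Take $h,h'\in\operatorname{supp}g$ and put $d=h'-h$. Let $B$ and $B'$ be the open $\delta$-neighbourhoods of $h$ and $h'$. For $r\in B$ and $r'\in B'$ we have $u+d+2\delta-r'\ge u-r$. Since $F_{n-1}$ is nonincreasing,
$$\frac1{g(B')}\int_{B'}F_{n-1}(z_n+u+d+2\delta-r')\,g(dr')\le\frac1{g(B)}\int_BF_{n-1}(z_n+u-r)\,g(dr).$$
Apply (11) to both sides, pass to the limit along the subsequence, and let $\varepsilon\downarrow0$. This gives
$$\frac{g_s(B')}{g(B')}f(u+d+2\delta)\le\frac{g_s(B)}{g(B)}f(u).$$
By the definition of $g_s$, it follows that
$$f(u+d+2\delta)\le e^{-s(d-2\delta)}f(u)\qquad(u\in\mathbb R,\ \delta>0). \tag{12}$$

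By iteration, (12) holds whenever $d$ is a finite sum of elements of $\operatorname{supp}g-\operatorname{supp}g$. These sums form a dense subgroup of $\mathbb R$. Given $r\in\mathbb R$, let $d$ increase strictly to $r$ within this subgroup, and take $2\delta=r-d$. We obtain
$$f(u+r)\le e^{-sr}f(u)\qquad(u,r\in\mathbb R).$$
Since $f(0)\le1$, the function $f$ is finite everywhere. Replacing $(u,r)$ by $(u+r,-r)$ gives equality. So $f(u)=f(0)e^{-su}$, and $f(0)=1$ because $f\ge1$ on $(-\infty,0)$. This proves (9). ∎

### 5.3 Proof that (b) implies (a)

Assume (9), and let $\beta\in D$ satisfy $Z(\beta)<\infty$.

*Step 1: the front has speed $v(s)$.* Fatou's lemma gives
$$\liminf_nF_n(z_{n-1}+u)\ge\int e^{-s(u-h)}g(dh)=e^{s(v(s)-u)}.$$
The right side exceeds $1$ when $u<v(s)$. Hence $\liminf(z_n-z_{n-1})\ge v(s)$. In particular, $z_n\ge n(v(s)-1)$ for large $n$.

Fix $\varepsilon>0$ and let $B=\{h:|h|>M\}$. A union bound gives
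$$\mathbb P_\beta(\pi_n(B)\ge\varepsilon)\le2^ng_\beta(B)^{\varepsilon n}.$$
Choose $M$ so large that $2g_\beta(B)^\varepsilon e^{\beta(v(\beta)-v(s)+1)}<1$. Then (8), (10) and $F_n(z_n)\le1$ give
$$\int_{|h|>M}F_{n-1}(z_n-h)\,g(dh)\le\varepsilon+o(1).$$
Since $F_n(z_n)\to1$, the corresponding integral over $|h|\le M$ is at least $1-\varepsilon-o(1)$.

Suppose that $z_n-z_{n-1}\ge u$ infinitely often. By monotonicity, (9) and bounded convergence,
$$1-\varepsilon\le\int_{|h|\le M}e^{-s(u-h)}g(dh)\le e^{s(v(s)-u)}.$$
As $\varepsilon$ is arbitrary, $u\le v(s)$. Thus $z_n-z_{n-1}\to v(s)$, and $z_n=nv(s)+o(n)$.

*Step 2: upper bound on $N$.* Suppose that $\limsup y^{-1}\log N(y)>s$. Choose $s<\sigma<\sigma'$ with $\sigma$ interior to $D$, and $y_j\to\infty$ with $N(y_j)\ge e^{\sigma'y_j}$. Lemma 13 with $n_j=\lceil y_j/c(\sigma)\rceil$ gives $v(s)\ge v(\sigma)$, a contradiction.

So $\limsup y^{-1}\log N(y)\le s$, and $Z$ is finite on $(s,\infty)$.

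*Step 3: lower bound on $N$.* Let $c=c(s)$ and fix $0<c_-<c<c_+$. For small $t>0$,
$$\sum_{x_k<-c_+n}e^{(s+t)x_k}\le Z(s+t^2)\,e^{-(t-t^2)c_+n},\qquad\sum_{x_k>-c_-n}e^{(s-t)x_k}\le Z(s+t^2)\,e^{(t+t^2)c_-n}.$$
Also
$$\log\varphi(s\pm t)-(s\pm t)v(s)=\pm ct+O(t^2).$$
Fix a sufficiently small $t$, and apply (8) at $y=z_n$ with exponents $s+t$ and $s-t$ respectively. Both groups of particles then contribute an exponentially small amount to $F_n(z_n)$.

The remaining particles satisfy $-c_+n\le x_k\le-c_-n$. For them, (8) with exponent $s$ gives
$$1-o(1)\le N(c_+n)\,e^{-sc_-n+o(n)}.$$
Since $N$ is monotone, $\liminf y^{-1}\log N(y)\ge sc_-/c_+$. Letting $c_\pm\to c$ proves (a) and completes the proof of Theorem 4. ∎

### 5.4 The summability condition is needed

Fix $s>0$. We construct $g$ with a density and all exponential moments, and a configuration attracted to $R_s$ for which $Z(\beta)=\infty$ for every $\beta$.

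Let $\zeta$ be uniform on $[-1,1]$, and let $\Sigma_n$ be a sum of $n$ independent copies of $\zeta$. Put
$$\theta=\frac{\mathbb E\zeta e^{s\zeta}}{\mathbb Ee^{s\zeta}},\qquad m_n=\frac1{\mathbb P(\Sigma_n>\theta n)}.$$
The Bahadur–Rao ratio estimate [9, Theorem A.1] gives $m_n\mathbb P(\Sigma_n>\theta n+u)\to e^{-su}$ for every fixed $u$.

Set $a_1=10$, and write $p_j=e^{-a_j^2}$ and $M_j=\lceil m_jp_j^{-j}\rceil$. For $j\ge2$, choose $a_j\ge10ja_{j-1}$ inductively so large that
$$jp_j(M_1+\dots+M_{j-1})\le2^{-j}.$$
Let $g$ be the law of $\zeta+J$, where the independent jump $J$ equals $a_j$ with probability $p_j$, and equals $0$ otherwise. This law has a density and all exponential moments.

For each $j$, place a cluster of $M_j$ particles at $-(j-\frac12)a_j$. Centring this configuration does not affect the argument. Since $\log M_j\ge ja_j^2$, we have $Z(\beta)=\infty$ for all $\beta$, so (a) fails.

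Call a particle of cluster $j$ *exceptional* at time $n$ if it has made a jump $a_i$ with $i>j$ and $i\ge n$. The expected number of exceptional particles is at most
$$\sum_{i\ge n}np_i(M_1+\dots+M_{i-1})\le2^{1-n}.$$
At time $n\ge2$, a non-exceptional particle of cluster $j$ lies:

- at or below $n(a_{n-1}+1)$, if $j<n$;
- at or below $n-a_j/2$, if $j>n$ (this also holds for $n=1$);
- below $0$, if $j=n$ and its jumps are not all equal to $a_n$.

It follows that every $F_n$ is finite everywhere, and that
$$F_n(a_n/2+\theta n+u)=M_np_n^n\,\mathbb P(\Sigma_n>\theta n+u)+o(1)\longrightarrow e^{-su}.$$
This gives (9), so the configuration is attracted to $R_s$.
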